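\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}{Question}

\title[Negative Sasakian $5$-manifolds and coprime degrees]{Negative Sasakian $5$-manifolds from polynomials of coprime degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25, 32S55, 57R19}
\keywords{Sasakian, Smale-Barden manifold, link of a singularity, Thom-Sebastiani sum}

\begin{document}

\begin{abstract}
We give a short common proof of the two main theorems of Mu\~noz, Sch\"utt and Tralle \cite{MST}: a simply connected rational homology $5$-sphere that carries a positive Sasakian structure also carries a negative one, and every $\#_k(S^2\times S^3)$ carries a quasi-regular negative Sasakian structure. The proof rests on one observation: for weighted homogeneous polynomials $f,g$ of coprime degrees, the second homology of the link of $f+g$ is a tensor product. Each theorem then follows from a single family of polynomials, with no division into cases. The first family realizes $H_2=\ZZ_m^{2n}$ for all $m$ and $n$.
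\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The orbits of the Reeb field $\xi$ of a Sasakian manifold form a transversely K\"ahler foliation $\mathcal F_\xi$. The structure is called \emph{positive} or \emph{negative} when the basic Chern class $c_1(\mathcal F_\xi)$ contains a definite $(1,1)$-form of that sign, and \emph{quasi-regular} when all the orbits are circles. This note concerns two problems from the book of Boyer and Galicki \cite{BG}. All manifolds in these problems are closed and $5$-dimensional.

\begin{question}[{cf.\ \cite[Open Problems 10.3.3 and 10.3.4]{BG}}]\label{q:spheres}
Which simply connected rational homology spheres carry Sasakian structures of both signs?
\end{question}

The positive side of this question is described by a theorem of Koll\'ar.

\begin{theorem}[{\cite[Theorem 1.4]{K}, \cite[Theorem 10.2.19]{BG}}]\label{thm:kollar}
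A simply connected rational homology $5$-sphere with a positive Sasakian structure is spin, and its second homology is isomorphic to $\ZZ_m^{2n}$ for some $m\geq 2$ and $n\geq 0$.
\end{theorem}

Koll\'ar also determined which pairs $(m,n)$ occur, but we shall not need that. Gomez \cite{G2} found negative structures on all manifolds of Koll\'ar's list except those with $H_2=\ZZ_2^{2n}$, $\ZZ_3^2$ or $\ZZ_4^2$, using several families of links. Mu\~noz, Sch\"utt and Tralle \cite{MST} supplied the missing cases by two constructions of Seifert bundles over singular rational surfaces. So the answer to Question \ref{q:spheres} is that all the positive ones do. We reprove this, without using \cite{G2} or \cite{MST}, as Theorem \ref{thm:spheres}.

\begin{question}[{\cite[Open Problem 10.3.6]{BG}}]\label{q:sums}
For which $k$ is there a negative Sasakian structure on $\#_k(S^2\times S^3)$?
\end{question}

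The answer is: for all $k$. This was first proved by Gomez \cite{G1}. He takes $k=1,2$ from \cite{BGM} and splits the other values into three cases. He obtains the Betti numbers of his links from the Milnor--Orlik characteristic polynomial, and excludes torsion by finding the genera of the branch curves and applying Koll\'ar's formula for the homology of a Seifert bundle. The proof in \cite{MST} uses elliptic surfaces of prescribed Picard number for $k\geq4$, and orbifold structures on rational surfaces for $k\leq 3$. We reprove the result as Theorem \ref{thm:sums}.

Both of our proofs are applications of Proposition \ref{prop:sum}. To a weighted homogeneous polynomial $f$ we attach the group $A(f)$ of coinvariants of its monodromy. If $f$ and $g$ have coprime degrees and involve four variables altogether, then the link $M$ of $f+g$ satisfies
$$
H_2(M,\ZZ)\cong A(f)\otimes A(g).
$$
Splitting the variables as $3+1$ gives the rational homology spheres, and splitting them as $2+2$ gives the connected sums. In both cases negativity is achieved by taking large exponents. Since the formula holds over $\ZZ$, there are no branch curves, Chern classes of Seifert bundles or orbifold fundamental groups to compute. Apart from Theorem \ref{thm:kollar}, which tells us which manifolds to construct, we use only the classical results recalled in Section \ref{sec:links} and Dirichlet's theorem on primes.

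Several ingredients have precedents. The use of links in this subject is due to Boyer and Galicki. In a construction related to that of Savel'ev \cite{Sa}, they studied $t^m+f(x,y,z)$ with $m$ prime to the degree of $f$ and computed the order of $H_2$; they also had the idea of taking $f$ of prime degree \cite[Propositions 2.1 and 2.8]{BG1}. Gomez \cite{G2} used their polynomials $t^m+x^p+y^2z+z^2x$ to get negative structures with $H_2=\ZZ_m^2$ for $m\geq5$. The cyclic polynomials of Section \ref{sec:spheres} were studied by Cooper \cite{C} and Koll\'ar \cite[Section 5]{K2}, and their sums with other polynomials appear in recent work on Sasaki--Einstein metrics \cite{CL}. Computing traces of the monodromy from Lefschetz numbers goes back to Milnor \cite[\S 9]{Mi}. The tensor product formula is an easy consequence of the Thom--Sebastiani theorem and may well be known to specialists; see \cite{HM} for much more general results on integral monodromy. The contribution of this note is to combine that formula with two families that cover all cases at once.

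%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sasakian structures and homology of links}\label{sec:links}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Homology is taken with integer coefficients. We identify our manifolds by means of Smale's theorem.

\begin{theorem}[\cite{S}]\label{thm:smale}
Two closed simply connected spin $5$-manifolds with isomorphic second homology groups are diffeomorphic.
\end{theorem}

\begin{definition}
A polynomial $f$ on $\CC^\ell$ is \emph{admissible} of degree $d$ with weights $w_1,\dots,w_\ell\in\ZZ_{>0}$ if
$$
f(\lambda^{w_1}z_1,\dots,\lambda^{w_\ell}z_\ell)=\lambda^d f(z_1,\dots,z_\ell)\qquad(\lambda\in\CC^*)
$$
and the origin is its only critical point. We put $\sigma(f)=(w_1+\dots+w_\ell)/d$.
\end{definition}

The \emph{link} and the closed \emph{Milnor fibre} of such an $f$ are
$$
L_f=\{z\in S^{2\ell-1}\mid f(z)=0\},\qquad F_f=\{z\in S^{2\ell-1}\mid f(z)\in\RR_{\geq0}\}.
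$$
The map $h_f(z)=(e^{2\pi i w_1/d}z_1,\dots,e^{2\pi i w_\ell/d}z_\ell)$ preserves $F_f$, and $h_f^d=1$. We use the same letter for the induced maps in homology.

\begin{theorem}[{\cite[\S\S 4--6, 9]{Mi}, \cite{MO}}]\label{thm:milnor}
Let $f$ be admissible on $\CC^\ell$. Then $F_f$ is a compact manifold with boundary $L_f$, and $S^{2\ell-1}-L_f$ fibres over the circle with fibre $F_f-L_f$ and monodromy $h_f$. The link is $(\ell-3)$-connected, and $F_f$ is homotopy equivalent to a wedge of
$$
\mu(f)=\prod_{j=1}^\ell\frac{d-w_j}{w_j}
$$
spheres of dimension $\ell-1$.
\end{theorem}

\begin{proposition}[{\cite[Section 9.2, Proposition 9.2.4]{BG}}]\label{prop:negative}
The link of an admissible polynomial $f$ on $\CC^4$ has a quasi-regular Sasakian structure whose Reeb flow is the weighted circle action. This structure is negative if $\sigma(f)<1$.
\end{proposition}

The second assertion is the adjunction formula: the orbifold $L_f/S^1$ has orbifold canonical bundle $\mathcal O(d-\sum w_j)$.

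For an admissible $f$ on $\CC^\ell$ we write
$$
V(f)=\widetilde H_{\ell-1}(F_f)\cong\ZZ^{\mu(f)},\qquad A(f)=V(f)/(h_f-1)V(f).
$$
If $f$ and $g$ are admissible of degrees $d$ and $e$ in disjoint sets of variables, multiply the weights of $f$ by $e$ and those of $g$ by $d$. This makes $f+g$ admissible of degree $de$, with $\sigma(f+g)=\sigma(f)+\sigma(g)$.

\begin{theorem}[Thom--Sebastiani \cite{ST}, \cite{O}]\label{thm:TS}
There is an isomorphism $V(f+g)\cong V(f)\otimes V(g)$ under which $h_{f+g}$ corresponds to $h_f\otimes h_g$.
\end{theorem}

In one, two and four variables the group $A(f)$ has a well-known description.

\begin{lemma}\label{lem:A}
Let $f$ be admissible on $\CC^\ell$.
\begin{enumerate}
\item If $\ell=1$ and $f=t^m$, then $A(f)\cong\ZZ_m$.
\item If $\ell=2$ and $L_f$ has $r$ components, then $A(f)\cong\ZZ^{r-1}$.
\item If $\ell=4$, then $A(f)\cong H_2(L_f)$.
\end{enumerate}
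\end{lemma}

\begin{proof}
In (1), $F_f$ consists of $m$ points which $h_f$ permutes cyclically. Hence $V(f)\cong\ZZ[u]/(1+u+\dots+u^{m-1})$, with $h_f$ acting as $u$. Setting $u=1$ gives $\ZZ_m$.

For $\ell\geq2$, Alexander and Poincar\'e duality give $H_{\ell-1}(S^{2\ell-1}-L_f)\cong H_{\ell-2}(L_f)$. So the Wang sequence of the fibration in Theorem \ref{thm:milnor} reads
$$
0\to A(f)\to H_{\ell-2}(L_f)\to H_{\ell-2}(F_f)\xrightarrow{\;h_f-1\;}H_{\ell-2}(F_f).
$$
For $\ell=2$ the fibre is connected, so $A(f)$ is the kernel of a surjection $\ZZ^r\to\ZZ$. For $\ell=4$ we have $H_2(F_f)=0$.
\end{proof}

All our examples come from the next result.

\begin{proposition}\label{prop:sum}
Let $f$ and $g$ be admissible polynomials in disjoint sets of variables, four in total. Assume that their degrees are coprime and that $\sigma(f)+\sigma(g)<1$. Then $M=L_{f+g}$ is a closed simply connected spin $5$-manifold with a quasi-regular negative Sasakian structure, and
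$$
H_2(M)\cong A(f)\otimes A(g).
$$
\end{proposition}

\begin{proof}
The manifold $M$ is simply connected by Theorem \ref{thm:milnor}. It is spin because its normal bundle in $S^7$ is trivial. The Sasakian structure is given by Proposition \ref{prop:negative}.

By Lemma \ref{lem:A}(3) and Theorem \ref{thm:TS}, $H_2(M)$ is the group of coinvariants of $V(f)\otimes V(g)$ under the cyclic group generated by $T=h_f\otimes h_g$. Let $d,e$ be the two degrees, and choose $s$ with $s\equiv1\pmod d$ and $s\equiv0\pmod e$. Then
$$
T^s=h_f\otimes1,\qquad T^{1-s}=1\otimes h_g,
$$
so $T$ generates the same group as $h_f\otimes 1$ and $1\otimes h_g$ together. Therefore
$$
H_2(M)\cong\frac{V(f)\otimes V(g)}{(h_f-1)V(f)\otimes V(g)+V(f)\otimes(h_g-1)V(g)}\cong A(f)\otimes A(g).\qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational homology spheres with Sasakian structures of both signs}\label{sec:spheres}
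%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we answer Question \ref{q:spheres}.

\begin{theorem}[\cite{G2}, \cite{MST}]\label{thm:spheres}
If a simply connected rational homology $5$-sphere carries a positive Sasakian structure, then it also carries a negative one.
\end{theorem}

By Theorems \ref{thm:kollar} and \ref{thm:smale}, this is a consequence of the following more general statement.

\begin{proposition}\label{prop:mn}
For all $m\geq2$ and $n\geq0$ there is a closed simply connected spin $5$-manifold $M$ with $H_2(M)\cong\ZZ_m^{2n}$ that carries a quasi-regular negative Sasakian structure.
\end{proposition}

\begin{proof}
Put $N=2n+1$ and fix integers $b,c\geq7$ with $b\equiv2$ and $c\equiv-1\pmod N$. Since $N$ is odd, $bc$ is prime to $N$. By Dirichlet's theorem there are arbitrarily large primes $d$ with $Nd\equiv1\pmod{bc}$. Choose one such that $d>m$ and $a=(Nd-1)/bc\geq7$. Then
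$$
abc+1=Nd,
$$
and in particular $2a\equiv1\pmod N$. We apply Proposition \ref{prop:sum} to
$$
f=x^ay+y^bz+z^cx,\qquad g=t^m.
$$

The congruences for $a,b,c$ show that the positive numbers
$$
w_1=\frac{bc-c+1}{N},\qquad w_2=\frac{ca-a+1}{N},\qquad w_3=\frac{ab-b+1}{N}
$$
are integers. They satisfy
\begin{equation}\label{eqn:weights}
aw_1+w_2=bw_2+w_3=cw_3+w_1=d,
\end{equation}
so $f$ is weighted homogeneous of degree $d$. At a critical point of $f$, the equations $xf_x=yf_y=zf_z=0$ form a linear system in the three monomials of $f$ with determinant $abc+1\neq0$. Hence some coordinate vanishes, and by cyclic symmetry we may assume that $x=0$. Then $f_x=z^c$ and $f_z=y^b$, so $y=z=0$. Thus $f$ is admissible. From \eqref{eqn:weights} we read off
$$
\mu(f)=abc,\qquad w_j<\frac d7,\qquad \sigma(f)+\sigma(g)<\frac37+\frac12<1.
$$
The degrees $d$ and $m$ are coprime. So, by Proposition \ref{prop:sum} and Lemma \ref{lem:A}(1), it only remains to prove that $A(f)\otimes\ZZ_m\cong\ZZ_m^{2n}$.

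Write $h=h_f$. The prime $d$ divides none of the weights, so $h^j$ has no fixed point on $F_f$ for $0<j<d$. The Lefschetz fixed point theorem gives $1+\tr\big(h^j|V(f)\big)=0$ for these $j$. Let $R=\ZZ[1/d]$ and consider the projector
$$
P=\frac1d\big(1+h+\dots+h^{d-1}\big)
$$
on the free $R$-module $V(f)\otimes R$. Its kernel is the image of $h-1$, because $P(h-1)=0$ and $1-P$ is a multiple of $h-1$. Hence $A(f)\otimes R$ is isomorphic to the image of $P$, which is a free $R$-module of rank
$$
\tr P=\frac{abc-(d-1)}{d}=N-1=2n.
$$
Since $d$ is invertible modulo $m$, we conclude that $A(f)\otimes\ZZ_m\cong R^{2n}\otimes_R\ZZ_m=\ZZ_m^{2n}$.
\end{proof}

\begin{remark}
The bounds $a,b,c\geq7$ serve only to make $\sigma(f)<\frac12$, and smaller exponents may do. For example, $f=x^8y+y^5z+z^5x$ has weights $(7,11,12)$, degree $67$ and $N=3$. So for $m\geq 2$ prime to $67$, the link of $f+t^m$ is negative and has $H_2=\ZZ_m^2$. This includes the cases $m=2,3,4$ left open in \cite{G2}.
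\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negative Sasakian structures on the connected sums $\#_k(S^2\times S^3)$}\label{sec:sums}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to Question \ref{q:sums}. As usual, the empty connected sum is $S^5$.

\begin{theorem}[\cite{G1}, \cite{MST}]\label{thm:sums}
For every $k\geq0$, the manifold $\#_k(S^2\times S^3)$ carries a quasi-regular negative Sasakian structure.
\end{theorem}

\begin{proof}
Put $r=k+1$ and $q=12r+1$, and let
$$
f=x^{3r}+y^{4r}=\prod_{\zeta^r=-1}(x^3-\zeta y^4),\qquad g=z\,(z^{q-1}+t^q).
$$
Then $f$ has weights $(4,3)$ and degree $12r$, while $g$ has weights $(q,q-1)$ and degree $q^2$. Neither has a repeated factor, so both are admissible. Their degrees are coprime, and
$$
\sigma(f)+\sigma(g)=\frac7{12r}+\frac{2q-1}{q^2}<\frac7{12}+\frac2{13}<1.
$$
The link $L_f$ consists of $r$ torus knots of type $(3,4)$. The link $L_g$ consists of the circle $z=0$ and one torus knot of type $(q-1,q)$. By Lemma \ref{lem:A}(2), $A(f)\cong\ZZ^k$ and $A(g)\cong\ZZ$.

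Proposition \ref{prop:sum} now shows that $L_{f+g}$ is simply connected and spin, carries a quasi-regular negative Sasakian structure, and has $H_2\cong\ZZ^k$. By Theorem \ref{thm:smale} it is diffeomorphic to $\#_k(S^2\times S^3)$.
\end{proof}

\begin{remark}
The structures above are not regular, since the circle action has non-trivial stabilizers along $z=t=0$. Our argument therefore does not bear on the further question, raised and partly answered in \cite{MST}, of which $\#_k(S^2\times S^3)$ carry \emph{regular} negative Sasakian structures.
\end{remark}

\end{document}
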